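# One comparison estimate for the long-time dynamics of smectic-A flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Segatti and Wu proved that the periodic smectic-A system in two dimensions has finite-dimensional global and exponential attractors, and that every solution with zero mean velocity converges to an equilibrium at an algebraic rate. We give a short proof of these results and of their three-dimensional theorem. One estimate for the difference of two solutions replaces the higher-order energy inequalities. A counting argument replaces the method of $\ell$-trajectories. We also prove that two-dimensional weak solutions are unique, which they left open.

## 1. Setting and results

### The system

We work on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ with $n\in\{2,3\}$. Fix $K,\lambda,\epsilon>0$, $\nu=\mu_4/2>0$ and $\mu_1,\mu_5\ge0$. For a scalar function $\varphi$ put
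$$d=\nabla\varphi,\qquad F(d)=\frac{(|d|^2-1)^2}{4\epsilon^2},\qquad f(d)=\frac{(|d|^2-1)d}{\epsilon^2},$$
$$E(\varphi)=\int\Big(\frac K2|\Delta\varphi|^2+F(d)\Big)dx,\qquad w=E'(\varphi)=K\Delta^2\varphi-\operatorname{div}f(d).$$
For a matrix $Q$ with symmetric part $D$, let
$$A(d)Q=\mu_1(d\cdot Dd)\,d\otimes d+\mu_5(Dd\otimes d+d\otimes Dd).$$
We use only that $A(d)$ is a symmetric nonnegative operator on matrices and a polynomial of degree at most four in $d$. The system for $u=(v,\varphi)$ is
$$
\begin{aligned}
&v_t+v\cdot\nabla v-\nu\Delta v+\nabla P=\operatorname{div}(A(d)\nabla v)+wd,\qquad \operatorname{div}v=0,\\
&\varphi_t+v\cdot d=-\lambda w .
\end{aligned}\tag{1}
$$
In [SW] the elastic force is written as the divergence of a stress. That divergence equals $wd-\nabla(F(d)+\frac K2|\Delta\varphi|^2)$, so only the pressure differs. The means $\langle v\rangle$ and $\langle\varphi\rangle$ are conserved.

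We norm $H^s$ by
$$\|a\|_s^2=|\hat a(0)|^2+\sum_{k\ne0}|2\pi k|^{2s}|\hat a(k)|^2,$$
and write $\|\cdot\|=\|\cdot\|_0$. Let $H$ and $V$ be the divergence-free fields in $L^2$ and $H^1$, and set
$$\Phi=H\times H^2,\qquad X=H\times H^3,\qquad Z=V\times H^4,\qquad Y=V\times H^5 .$$
The notation $L^pW$ means $L^p(I;W)$ on bounded time intervals $I$. Constants may depend on the coefficients unless we say otherwise.

A *weak solution* is a weakly continuous $u:[0,\infty)\to\Phi$ that lies in $L^2Z$ and solves (1) in distributions. It is *strong* on an interval if $u\in L^\infty Z\cap L^2(H^2\times H^6)$ there. Put
$$\mathcal E=\tfrac12\|v\|^2+E(\varphi),\qquad \mathcal D=\nu\|\nabla v\|^2+(A(d)\nabla v,\nabla v)+\lambda\|w\|^2 .$$
The arguments of [SW] use the energy inequality for weak solutions:
$$\mathcal E(t)+\int_s^t\mathcal D\le\mathcal E(s)\qquad\text{for $s=0$ and a.e. $s>0$, and all $t\ge s$}. \tag{2}$$
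For $n=3$ we include (2) in the definition, as for Leray–Hopf solutions. For $n=2$ we prove it.

### The theorems

**Theorem A.** *Let $n=2$.*

**(a)** *Every $u_0\in\Phi$ gives exactly one weak solution $u(t)=S(t)u_0$. For $t\ge t_0>0$,*
$$\|u(t)\|_Z^2+\int_t^{t+1}\big(\|\Delta v\|^2+\|\varphi\|_6^2\big)\le C(t_0,\|u_0\|_\Phi).$$
*If $u_0\in Z$, the solution is strong and the bound holds for all $t\ge0$ with $C=C(\|u_0\|_Z)$.*

**(b)** *Let $\Phi_0\subset\Phi$ be the affine subspace with any prescribed means. On $\Phi_0$ the semigroup has a global attractor $\mathcal A$, which is the union of the bounded complete trajectories. It also has an exponential attractor: a compact, positively invariant set $\mathcal M\supset\mathcal A$ of finite fractal dimension such that*
$$\operatorname{dist}(S(t)O,\mathcal M)\le C_O\,2^{-t}\qquad(t\ge0)$$
*for every bounded $O\subset\Phi_0$. Both sets are bounded in $Z$.*

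**(c)** *If $\langle v_0\rangle=0$, there are $\psi\in H^4$ with $E'(\psi)=0$ and $\langle\psi\rangle=\langle\varphi_0\rangle$, and $\theta=\theta(\psi)\in(0,\frac12)$, such that*
$$\|v(t)\|_1+\|\varphi(t)-\psi\|_4\le C(u_0)\,(1+t)^{-\theta/(1-2\theta)}\qquad(t\ge1).$$
*If $u_0\in Z$, this holds for $t\ge0$. Any Łojasiewicz exponent $\theta\in(0,\frac12)$ of $E$ at $\psi$ may be used.*

**Theorem B.** *Let $n=3$.*

**(a)** *Every $u_0\in Z$ gives a unique local strong solution.*

**(b)** *This solution is global if $\nu\ge C_*(1+\|u_0\|_Z)^3$, where $C_*$ depends only on $\|u_0\|_\Phi$ and the coefficients other than $\nu$.*

**(c)** *Every weak solution is strong and bounded in $Z$ on some half-line $[T^*,\infty)$.*

**(d)** *Let $\psi$ be a local minimizer of $E$ in $H^2$. There is $\sigma>0$ such that the strong solution is global whenever*
$$\|v_0\|_1\le1,\qquad\|\varphi_0-\psi\|_4\le1,\qquad\|v_0\|\le\sigma,\qquad\|\varphi_0-\psi\|_2\le\sigma .$$

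**(e)** *If $\langle v_0\rangle=0$, Theorem A(c) holds for weak solutions when $t\ge T^*$, and for global strong solutions when $t\ge0$.*

### Previous work and what is new

The model is a penalized form of the one derived by E [E]. Liu [L] and Climent-Ezquerra and Guillén-González [CG1] studied existence and regularity. Theorems A and B are the main results of Segatti and Wu [SW, Theorems 2.3–2.6 of the arXiv version], apart from the improvements in item 3 below. Convergence to equilibrium under Dirichlet conditions was later proved in [CG2]. See [GT] for a summary of these results.

To my knowledge, [SW] contains the only previous proof of the full periodic statement. It first bounds $\varphi$ in $H^3$, an idea we keep. It then uses:

- a differential inequality for $\|\nabla v\|^2+\alpha\|w\|^2$, obtained by integrating the anisotropic stress by parts term by term, with two further versions for $n=3$;
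- a separate estimate for differences of solutions and their time derivatives;
- the $\ell$-trajectory method [MP] and the abstract theorem of [EMZ];
- an additional Lyapunov functional for the convergence rate.

The contributions of this paper are the following.

1. **One estimate replaces these higher-order inequalities.** We compare solutions in $L^2\times H^3$, where $d$ lies in the algebra $H^2$ (Lemma 2). Comparing a solution with its translates gives regularity. Comparing two arbitrary solutions gives the attractors. Comparing a solution with its translates and with its limit gives the rate in $H^1\times H^4$.
2. **No trajectory space is needed.** Lemma 4 obtains an exponential attractor from a time-integrated smoothing estimate by a pigeonhole argument. It needs no estimate for the time derivative of a difference.
3. **Some conclusions are stronger.** Two-dimensional weak solutions are unique and satisfy the energy equality. (For uniqueness in a related nematic system, see [DW].) The viscosity threshold in Theorem B(b) is cubic in $\|u_0\|_Z$, where that of [SW] is quartic.

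Besides textbook analysis, we use only the finite-dimensional **Łojasiewicz inequality** [Ło]: if $J$ is real analytic near $\xi_0\in\mathbb R^m$, there are $\theta\in(0,\frac12)$ and $C$ such that $|J(\xi)-J(\xi_0)|^{1-\theta}\le C|\nabla J(\xi)|$ near $\xi_0$.

The main argument is in Sections 2–5. Section 6 treats existence and the initial time, and Section 7 proves Theorem B.

## 2. The estimates

Adding a constant to $\varphi$ does not affect (1), so from now on $\langle\varphi\rangle=0$. A bar denotes a difference between two states, for example $\bar v=v_1-v_2$ and $\overline{wd}=w_1d_1-w_2d_2$.

For $n\le3$ we have $H^2\subset L^\infty$, $H^1\subset L^6$ and $L^{3/2}\subset H^{-1/2}$, together with the product estimate
$$\|ab\|_s\le C\|a\|_2\|b\|_s\qquad(s=-1,0,1,2). \tag{3}$$
On bounded subsets of $\Phi$, Hölder's inequality and interpolation give
$$\|\overline{f(d)}\|\le C\|\bar\varphi\|_2,\qquad\|\operatorname{div}f(d)\|\le C\|\varphi\|_3\le C\|\varphi\|_4^{1/2}, \tag{4}$$
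and hence
$$\|\varphi\|_4\le C(1+\|w\|),\qquad\|\varphi_t\|\le C(\|v\|_1+\|w\|). \tag{5}$$
Thus a weak solution has $\varphi\in L^2H^4$ and $w,\varphi_t\in L^2L^2$. It follows that $\varphi$ is continuous in $H^2$ and
$$\frac d{dt}E(\varphi)=(w,\varphi_t)=-\lambda\|w\|^2-(wd,v). \tag{6}$$
Put $y=\|\nabla v\|^2+\|\varphi\|_4^2$. Whenever (2) holds, (5) gives
$$\|u(t)\|_\Phi+\int_0^\infty\mathcal D+\int_t^{t+1}y\le C(\|u_0\|_\Phi)\qquad(t\ge0). \tag{7}$$

Write the layer equation as
$$\varphi_t+\kappa\Delta^2\varphi=G,\qquad\kappa=\lambda K,\qquad G=-v\cdot d+\lambda\operatorname{div}f(d).$$
The function $G$ has mean zero. On mean-zero functions, Fourier series show that $U(t)=e^{-\kappa t\Delta^2}$ is a contraction in each $H^s$ and that
$$\|U(t)a\|_{s+r}\le Ct^{-r/4}e^{-ct}\|a\|_s\qquad(r\ge0). \tag{8}$$

**Lemma 1.** *If a weak solution satisfies $\|u\|_\Phi\le R$ on $[0,T]$, then*
$$\|\varphi(t)-U(t)\varphi_0\|_3\le C(R)\qquad(0\le t\le T),$$
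*with $C(R)$ independent of $T$ and $\nu$. In particular,*
$$\|\varphi(t)\|_3\le C(1+t^{-1/4}),\qquad\|\varphi(t)\|_3\le\|\varphi_0\|_3+C .$$

*Proof.* By Hölder's inequality,
$$\|G\|_{L^{3/2}}\le\|v\|\|d\|_{L^6}+C(1+\|d\|_{L^{12}}^2)\|\nabla d\|. \tag{9}$$
For $n=2$ this is bounded, since $H^1\subset L^{12}$.

For $n=3$, first note that $\|G\|_{-1}\le C\|v\cdot d\|_{L^{3/2}}+\lambda\|f(d)\|\le C$. Duhamel's formula and (8) then give $\|d\|_{L^{12}}\le C\|\varphi\|_{9/4}\le C(1+t^{-1/16})$.

In both cases $\|G(t)\|_{-1/2}\le C(1+t^{-1/8})$. Hence
$$\|\varphi(t)-U(t)\varphi_0\|_3\le C\int_0^t(t-s)^{-7/8}e^{-c(t-s)}(1+s^{-1/8})\,ds\le C.\qquad\square$$

Let $p=2$ if $n=2$, and $p=4$ if $n=3$. Call a solution *regular* on a compact interval if $\varphi$ is bounded in $H^3$ and $v\in L^pV$ there. Strong solutions are regular. By Lemma 1, every two-dimensional weak solution is regular away from $t=0$, and up to $t=0$ if $u_0\in X$.

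Recall Ladyzhenskaya's inequality $\|v\|_{L^4}^2\le C\|v\|^{2-n/2}\|v\|_1^{n/2}$. For a regular solution it shows that $v\otimes v\in L^2L^2$. Since $d$ is bounded, $A(d)\nabla v$ and $wd$ also lie in $L^2L^2$. So $v_t\in L^2V'$, $v$ is continuous in $H$, and the momentum equation can be tested with any element of $L^2V$. Testing with $v$ and adding (6) gives
$$\mathcal E'=-\mathcal D\qquad\text{for regular solutions}. \tag{10}$$

**Lemma 2 (comparison).** *Let $u_1,u_2$ be regular on $[s,t]$, with equal mean velocities and $\|\varphi_i\|_3\le M$. Put $g=1+\|v_2\|_1^p$. Then, with $C=C(M)$,*
$$\|\bar u(t)\|_X^2+\int_s^t\|\bar u\|_Y^2\le C\|\bar u(s)\|_X^2\exp\Big(C\int_s^tg\Big). \tag{11}$$

*Proof.* Test the difference of the momentum equations with $\bar v$. Convection contributes $(\bar v\cdot\nabla v_2,\bar v)$, which is at most $\|\nabla v_2\|\|\bar v\|_{L^4}^2$ in absolute value. In the splitting
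$$\overline{A(d)\nabla v}=A(d_1)\nabla\bar v+\overline{A(d)}\,\nabla v_2,$$
the first term has the good sign and can be dropped. Since $\|\nabla\bar v\|=\|\bar v\|_1$, the inequalities of Ladyzhenskaya and Young give, with an absolute constant $C_0$,
$$
\begin{aligned}
\frac d{dt}\|\bar v\|^2+\nu\|\bar v\|_1^2\le{}& C_0\nu^{1-p}\|\nabla v_2\|^p\|\bar v\|^2\\
&+\frac{C_0}\nu\Big(\|\overline{A(d)}\|_{L^\infty}^2\|\nabla v_2\|^2+\|\overline{wd}\|_{-1}^2\Big).
\end{aligned}\tag{12}
$$
By (3), the polynomial maps
$$\varphi\mapsto A(d)\in H^2,\qquad\varphi\mapsto f(d)\in H^2,\qquad\varphi\mapsto wd\in H^{-1}$$
are Lipschitz on bounded subsets of $H^3$. So the right side of (12) is at most $Cg\|\bar u\|_X^2$. Likewise,
$$\|\bar G\|_1\le C\|\bar v\|_1+C(1+\|v_2\|_1)\|\bar\varphi\|_3 . \tag{13}$$
In particular $\bar G\in L^2H^1$. The linear equation $\bar\varphi_t+\kappa\Delta^2\bar\varphi=\bar G$ therefore gives, by summing over Fourier modes,
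$$\frac d{dt}\|\bar\varphi\|_3^2+\kappa\|\bar\varphi\|_5^2\le\kappa^{-1}\|\bar G\|_1^2\le C_1\|\bar v\|_1^2+Cg\|\bar u\|_X^2 . \tag{14}$$
Multiply (14) by $\nu/(2C_1)$, add it to (12), and apply Gronwall's lemma. $\square$

We now use the classical method of difference quotients. The system is invariant under translations, so we may take $u_1=u(\cdot+h\mathbf e_j)$ and $u_2=u$ in (11). Divide by $h^2$, let $h\to0$ using Fatou's lemma, and sum over $j$. Since $\sum_j\|\partial_ju\|_X^2=y$, every regular solution with $\|\varphi\|_3\le M$ satisfies
$$y(t)+\int_s^t\big(\|\Delta v\|^2+\|\varphi\|_6^2\big)\le Cy(s)\exp\Big(C\int_s^t(1+\|v\|_1^p)\Big). \tag{15}$$

## 3. Regularity: proof of Theorem A(a)

For $n=2$, (10) and (11) already give the energy equality and forward uniqueness from every positive time. The following proposition supplies existence and extends both facts to $t=0$. It is proved in Section 6 using only Section 2.

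**Proposition 3.** *For $n=2,3$ and $u_0\in\Phi$, a weak solution exists. For $n=2$ it is unique, and equality holds in (2) for all $0\le s\le t$.*

Let $n=2$, $0<\tau\le\frac12$ and $t\ge2\tau$. By (7) and Lemma 1, $\|\varphi\|_3\le C\tau^{-1/4}$ on $[\tau,\infty)$. By (7), some $s\in[t-\tau,t]$ has $y(s)\le C/\tau$.

Apply (15) on $[s,t]$ and on $[s,t+1]$. Because $p=2$, the exponent is bounded by (7). This gives the stated estimate. If $u_0\in Z$, then $\varphi$ is bounded in $H^3$ on $[0,\infty)$, and for $t\le1$ we take $s=0$. $\square$

## 4. Attractors: proof of Theorem A(b)

**Lemma 4.** *Let $Y\subset X$ be a compact embedding of Banach spaces, and let $S(t)$ be a semigroup on a nonempty compact set $B\subset X$. Suppose there are $L,\gamma>0$ such that, for $a,b\in B$ and $0\le t\le1$,*

1. $\|S(t)a-S(t)b\|_X\le L\|a-b\|_X$;
2. $\int_0^1\|S(s)a-S(s)b\|_Y^2\,ds\le L^2\|a-b\|_X^2$;
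3. $\|S(t)a-a\|_X\le Lt^\gamma$.

*Then there is a compact, positively invariant $\mathcal M\subset B$ of finite fractal dimension with $\operatorname{dist}_X(S(t)B,\mathcal M)\le C2^{-t}$.*

*Proof.* By compactness of the embedding, there is $N_0$ such that the unit ball of $Y$ contains at most $N_0$ points with mutual $X$-distances at least $1/(4L^2)$. Put $N=2N_0$.

*Step 1: counting.* Let $O\subset B$ lie in the closed $X$-ball of radius $r$ about some $a\in B$. We claim that $S(1)O$ is covered by at most $N$ balls of radius $r/2$ centred in $S(1)O$.

Suppose $a_1,\dots,a_m\in O$ and the points $S(1)a_i$ have mutual distances at least $r/2$. Put $z_i(t)=S(t)a_i-S(t)a$. Hypothesis 1, applied to $S(1-t)$, gives
$$\|z_i(t)-z_j(t)\|_X\ge\frac r{2L}\qquad\text{for every }t\in[0,1]\text{ and }i\ne j .$$
Hypothesis 2, summed over $i$, gives a single time $t$ at which
$$\sum_{i=1}^m\|z_i(t)\|_Y^2\le mL^2r^2 .$$
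At this time, at least half of the points $z_i(t)/(2Lr)$ lie in the unit ball of $Y$. Hence $m\le N$. A maximal family of this kind provides the required centres.

*Step 2: construction.* This step is classical; see [EFNT, EMZ, P, CS]. Fix $r_0>\operatorname{diam}B$. By Step 1 and induction, $S(k)B$ is covered by closed balls of radius $r_02^{-k}$ whose centres form a set $\mathcal C_k\subset S(k)B$ with at most $N^k$ elements. Let
$$\mathcal M=\text{the closure of }\bigcup_{k\ge0}\,\bigcup_{t\ge0}S(t)\mathcal C_k .$$
This set is compact and positively invariant, and $\operatorname{dist}_X(S(t)B,\mathcal M)\le r_02^{-\lfloor t\rfloor}$.

We cover $\mathcal M$ by closed balls of radius $r_02^{-j}$. The points with $k+t\ge j$ lie in $S(j)B$, so $N^j$ balls cover them. The remaining points lie on at most $\sum_{k<j}N^k\le N^j$ trajectory arcs of duration at most $j$. By hypothesis 3, $Cj2^{j/\gamma}$ balls cover each arc. Hence the fractal dimension of $\mathcal M$ is at most $\log_2N+1/\gamma$. $\square$

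**An absorbing set.** Let $n=2$. Since $f(d)\cdot d\ge F(d)-\epsilon^{-2}$,
$$E(\varphi)+\frac K2\|\varphi\|_2^2-\epsilon^{-2}\le(w,\varphi)\le\frac1{2K}\|w\|^2+\frac K2\|\varphi\|_2^2 .$$
Also $\|v\|^2\le|\langle v\rangle|^2+\|\nabla v\|^2$. So on $\Phi_0$ we have $\mathcal E\le C_2(1+\mathcal D)$, and therefore $\mathcal E'\le1-\mathcal E/C_2$. The bounded set $B_0=\{u\in\Phi_0:\mathcal E\le2C_2\}$ is thus positively invariant and absorbs every bounded set.

Let $B$ be the closure of $S(1)B_0$ in $X$. It is absorbing. By Theorem A(a) it is bounded in $Z$, hence compact in $X$. By (7) and Lemmas 1 and 2, each $S(t)$ is Lipschitz on $B$ in the $X$-norm, so $B$ is positively invariant.

**The exponential attractor.** Estimate (11) gives hypotheses 1 and 2 of Lemma 4. Along trajectories in $B$, the equations bound $v_t$ in $V'$ and $\varphi_t$ in $L^2$. Interpolating with the bound in $Z$ gives
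$$\|v(t)-v_0\|\le Ct^{1/2},\qquad\|\varphi(t)-\varphi_0\|_3\le Ct^{1/4},$$
which is hypothesis 3. Lemma 4 now provides $\mathcal M$. Its conclusions pass from $X$ to the weaker norm of $\Phi$. They pass from $B$ to every bounded set by absorption and (7).

**The global attractor.** Put $\mathcal A=\bigcap_{t\ge0}S(t)B$. This is a decreasing intersection of nonempty compact sets, so it is nonempty, compact, and attracts $B$. Continuous maps commute with such intersections, so $S(t)\mathcal A=\mathcal A$. Exponential attraction gives $\mathcal A\subset\mathcal M$.

By invariance, each point of $\mathcal A$ lies on a complete trajectory in $\mathcal A$. Conversely, a bounded complete trajectory lies in $B$ by absorption, and hence in every $S(t)B$. $\square$

## 5. Convergence: proof of Theorem A(c)

This section applies to both $n=2$ and $n=3$. We follow Simon's method [Si], with the rate argument of [HJ]. The reduction to finite dimensions is short because $E$ is convex in the high Fourier modes, a device familiar from critical point theory [A].

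**Lemma 5.** *If $E'(\psi)=0$, there are $\beta,C>0$ and $\theta\in(0,\frac12)$ such that*
$$|E(\varphi)-E(\psi)|^{1-\theta}\le C\|E'(\varphi)\|_{-2}\qquad\text{whenever }\|\varphi-\psi\|_2\le\beta .$$

*Proof.* The functional $E$ is a continuous polynomial on the mean-zero subspace of $H^2$. Split this space orthogonally as $W_0\oplus W_1$, where $W_0$ consists of the finitely many modes with $K|2\pi k|^2<2\epsilon^{-2}$. Since $f'(d)\ge-\epsilon^{-2}I$,
$$E''(\varphi)[\eta,\eta]\ge K\|\Delta\eta\|^2-\epsilon^{-2}\|\nabla\eta\|^2\ge\frac K2\|\eta\|_2^2\qquad(\eta\in W_1).$$
So for each $\xi\in W_0$, the restriction of $E$ to $\xi+W_1$ has exactly one critical point $\Gamma(\xi)$, its minimizer. By the analytic implicit function theorem, $\Gamma$ and $J=E\circ\Gamma$ are analytic. The derivative $J'(\xi)$ is the restriction of $E'(\Gamma(\xi))$ to $W_0$. Also $\psi=\Gamma(\xi_0)$, where $\xi_0$ is the $W_0$-component of $\psi$.

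Let $\varphi\in\xi+W_1$ be near $\psi$. Put $\eta=\varphi-\Gamma(\xi)\in W_1$ and $w=E'(\varphi)$. Convexity gives
$$\frac K2\|\eta\|_2^2\le\langle w,\eta\rangle,\qquad0\le E(\varphi)-J(\xi)\le\langle w,\eta\rangle .$$
Hence $\|\eta\|_2\le C\|w\|_{-2}$ and $|E(\varphi)-J(\xi)|\le C\|w\|_{-2}^2$. Since $E':H^2\to H^{-2}$ is locally Lipschitz, we also get $|\nabla J(\xi)|\le C\|w\|_{-2}$. The Łojasiewicz inequality for $J$, which is trivial if $W_0=\{0\}$, now gives
$$|E(\varphi)-E(\psi)|^{1-\theta}\le C\|w\|_{-2}^{2(1-\theta)}+C|\nabla J(\xi)|\le C\|w\|_{-2}.\qquad\square$$

Below we need this inequality only with the larger norm $\|w\|$ on the right. Any $\theta\in(0,\frac12)$ for which that weaker form holds may be used, including the exponent in [SW].

**Length of a trajectory.** Let $u$ be regular on $[s,t]$ with $\langle v\rangle=0$ and $\|u\|_X\le M$. Suppose that $\|\varphi-\psi\|_2\le\beta$ and $e:=\mathcal E-E(\psi)\ge0$ on $[s,t]$. Lemma 5, Poincaré's inequality and (5) give
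$$e^{1-\theta}\le C\mathcal D^{1/2},\qquad\|\varphi_t\|\le C\mathcal D^{1/2}. \tag{16}$$
Since $e'=-\mathcal D$, it follows that $\|\varphi_t\|\le-C(e^\theta)'$ while $e>0$. If $e$ reaches zero, then $\mathcal D$ and $\varphi_t$ vanish on the rest of the interval. Integrating, and interpolating with the $H^3$ bound, we obtain
$$\|\varphi(t)-\varphi(s)\|\le Ce(s)^\theta,\qquad\|\varphi(t)-\varphi(s)\|_2\le Ce(s)^{\theta/3}, \tag{17}$$
with $C$ independent of $s$ and $t$.

**Convergence.** Let $u$ be strong and bounded in $Z$ on a half-line, with $\langle v\rangle=0$. Since $\mathcal D$ is integrable, there are $t_j\to\infty$ and $\psi\in H^4$ such that $\mathcal D(t_j)\to0$ and $\varphi(t_j)\to\psi$ in $H^3$. Then $E'(\psi)=0$, and
$$e(t)=\mathcal E(t)-E(\psi)=\int_t^\infty\mathcal D\ \downarrow\ 0 .$$
Choose $j$ with $\|\varphi(t_j)-\psi\|_2+Ce(t_j)^{\theta/3}<\beta$. By (17) and continuity, $\varphi$ stays in the $\beta$-ball about $\psi$ after time $t_j$.

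Now (16) gives $e'\le-ce^{2(1-\theta)}$. Integrate this inequality, and apply (17) on $[t,t_k]$ with $k\to\infty$. For large $t$ we get
$$e(t)\le C(1+t)^{-1/(1-2\theta)},\qquad\|\varphi(t)-\psi\|\le Ce(t)^\theta . \tag{18}$$

**The rate in $H^1\times H^4$.** Fix a large $t$ and put $\rho=e(t)^\theta$, so that $e(t)\le\rho^2$. Choose $s\in[t,t+1]$ with $\mathcal D(s)\le\rho^2$.

Apply (12) to $u$ and its translate by $h\mathbf e_j$. Since $u$ is bounded in $Z$,
$$\|\bar v\|\le|h|\|\nabla v\|,\qquad\|\overline{A(d)}\|_{L^\infty}\le C|h|,\qquad\|\overline{wd}\|_{-1}\le|h|\|wd\|\le C|h|\|w\| .$$
So the right side of (12) is at most $Ch^2\mathcal D$. Integrating, dividing by $h^2$ and letting $h\to0$ gives
$$\|v(r)\|_1^2\le\|v(s)\|_1^2+C\int_s^r\mathcal D\le C\rho^2\qquad(r\ge s).$$

Next, $K\Delta^2(\varphi-\psi)=w+\operatorname{div}(f(d)-f(\nabla\psi))$, so
$$K\|\varphi-\psi\|_4\le\|w\|+C\|\varphi-\psi\|_3 .$$
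Interpolation and (18) give
$$\|\varphi(s)-\psi\|_4\le C\|w(s)\|+C\|\varphi(s)-\psi\|\le C\rho .$$

Finally, compare $u_1=u$ with the stationary solution $u_2=(0,\psi)$ on $[s,t+2]$. Estimate (11) gives $\|\bar\varphi\|_3\le C\rho$ there, and then (13) gives $\|\bar G\|_1\le C\rho$. By Duhamel's formula and (8),
$$\|\varphi(t+2)-\psi\|_4\le\|\varphi(s)-\psi\|_4+C\rho\int_0^2r^{-3/4}dr\le C\rho .$$
Together with (18), this is the asserted rate for large times. Theorem A(a) supplies the bound in $Z$ assumed above, and that bound also covers the remaining times. $\square$

## 6. Existence and the initial time: proof of Proposition 3

**Existence.** We use the standard Galerkin scheme. Let $\Pi$ project onto the modes $|k|\le m$. Replace $w$ by $\Pi w$ in (1), and apply $\Pi$ to both equations and to the data. The resulting ODE satisfies (5) and (10) with $\Pi w$ in place of $w$. Its solutions are therefore global and satisfy (7) uniformly in $m$.

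The embedding $H^{9/8}\subset L^8$ gives $\|d\|_{L^8}^8\le C\|d\|_1^7\|d\|_2$. Hence $A(d)$ is bounded in $L^8L^2$. The equations then bound $v_t$ in $L^{8/5}H^{-3}$ and $\varphi_t$ in $L^2L^2$.

By the Aubin–Lions and Arzelà–Ascoli theorems, a subsequence converges strongly in $L^2X$, weakly in $L^2Z$, and weakly in $\Phi$ at every time. The same interpolation inequality shows that $d$ converges in $L^8L^8$. So $A(d)$, $A(d)^{1/2}$ and $f(d)$ converge in $L^2L^2$, and we can pass to the limit in (1). The energies converge at $s=0$ and, along a further subsequence, at almost every $s$. Weak lower semicontinuity gives (2).

**Energy equality for $n=2$.** Let $u$ be any weak solution. By (10) on $[s,1]$ and the boundedness of $\mathcal E$, we have $\mathcal D\in L^1(0,1)$. We must exclude a jump of $\|v\|$ at $t=0$.

Put $\ell(t)=1+\log(1/t)$ for $0<t\le1$. By Cauchy–Schwarz,
$$\|\nabla U(t)\varphi_0\|_{L^\infty}^2\le C\|\varphi_0\|_2^2\sum_{k\ne0}|k|^{-2}e^{-ct|k|^4}\le C\ell(t).$$
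Lemma 1 therefore gives $\|d(t)\|_{L^\infty}^2\le C\ell(t)$. Since $A(d)$ is symmetric and nonnegative,
$$\|A(d)\nabla v\|\le C\|A(d)\|_{L^\infty}^{1/2}\mathcal D^{1/2}\le C\ell\,\mathcal D^{1/2}.$$
The momentum equation now gives $\|v_t\|_{V'}\le\ell q$, where $q=C(1+\mathcal D^{1/2})\in L^2(0,1)$.

We argue as in Hardy's inequality. Since $\ell(rt)\le\ell(r)\ell(t)$,
$$\frac{\|v(t)-v_0\|_{V'}}{t\ell(t)}\le\int_0^1\ell(r)q(rt)\,dr .$$
By Minkowski's inequality, the right side has $L^2(0,1)$-norm at most $\|q\|_{L^2}\int_0^1\ell(r)r^{-1/2}dr<\infty$. As $v\in L^2V$, it follows that
$$\int_0^1\frac{|(v(t)-v_0,v(t))|}{t\ell(t)}\,dt<\infty .$$
But $1/(t\ell(t))$ is not integrable at $0$. So $(v(t_j)-v_0,v(t_j))\to0$ along some sequence $t_j\downarrow0$.

Weak continuity now gives $\|v(t_j)\|\to\|v_0\|$. Since $\varphi$ is continuous in $H^2$, we get $\mathcal E(t_j)\to\mathcal E(0)$, and the energy equality extends to $s=0$. In particular $v(t)\to v_0$ strongly as $t\downarrow0$.

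**Uniqueness for $n=2$.** Let $u_1,u_2$ have the same data, and put $m(t)=\sup_{[0,t]}\|\bar u\|_\Phi$ for $t\le1$. Hölder's inequality, as in (9), gives $\|\bar G\|_{L^{3/2}}\le C\|\bar u\|_\Phi$. By Duhamel's formula,
$$\|\bar\varphi(t)\|_3\le Ct^{1/8}m(t).$$
By (4), $\|\bar w\|_{-1}\le C\|\bar\varphi\|_3$ and $\|w_2\|_{-1}\le C\|\varphi_2\|_3$. With (3) and Lemma 1, we obtain
$$\|\overline{A(d)}\|_{L^\infty}\le C\ell^{3/2}\|\bar\varphi\|_3\le Cm,\qquad\|\overline{wd}\|_{-1}\le Ct^{-1/4}\|\bar\varphi\|_3\le Ct^{-1/8}m .$$
Integrate (12) from $s$ and let $s\downarrow0$, using $\|\bar v(s)\|\to0$. This yields
$$m(t)^2\le C\Big(t^{1/4}+\int_0^t\big(\|\nabla v_2\|^2+r^{-1/4}\big)dr\Big)m(t)^2 .$$
So $m(t)=0$ for small $t>0$, and Lemma 2 gives equality at all later times. $\square$

This completes the proof of Theorem A.

## 7. Proof of Theorem B

The projection $\Pi$ is self-adjoint, commutes with derivatives and translations, and is a contraction on each $H^s$. Hence Lemma 1 and (11)–(15) hold for the Galerkin approximations, uniformly in the cutoff. For these approximations $y$ is continuous.

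**(a)** If $\|u_0\|_Z\le R$, then (15) gives
$$y(t)\le C_R\exp\Big(C_R\int_0^t(1+y^2)\Big).$$
By continuity, $y\le2C_R$ on $[0,2\tau]$ for some $\tau=\tau(R)>0$. By (15), the Galerkin limit $u_2$ is strong on this interval.

Let $u_1$ be any weak solution with the same data. We show that $u_1=u_2$ on $[0,2\tau]$ by the usual weak–strong argument [Se]. Lemma 1 bounds $\varphi_1$ in $H^3$. In Lemma 2, the condition $v_1\in L^4V$ was used only to justify (12).

Subtracting (6) from (2) gives the kinetic energy inequality for $v_1$, while $v_2$ satisfies the corresponding equality. The product rule holds for $(v_1,v_2)$, because
$$\partial_tv_1\in L^{4/3}V',\qquad v_2\in L^4V,\qquad\partial_tv_2\in L^2V',\qquad v_1\in L^2V .$$
Expanding $\|\bar v\|^2=\|v_1\|^2-2(v_1,v_2)+\|v_2\|^2$ therefore gives (12) integrated over $[0,t]$. Together with (14) and Gronwall's lemma, this gives $u_1=u_2$.

**(b)** Let $\nu\ge1$ and $\Lambda=1+\|u_0\|_Z$. In this part, constants depend only on $\|u_0\|_\Phi$ and the coefficients other than $\nu$. The bound (7) is of this kind. Lemma 1 and interpolation give $\|\varphi\|_3^2\le C\Lambda$ and $\|\varphi\|_3^4\le Cy$.

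Compare a Galerkin solution with its translate. The maps $A(d)$ and $wd$ have degree at most four, and $f$ is cubic. So (3) gives
$$\|\overline{A(d)}\|_{L^\infty}^2+\|\overline{(\Pi w)d}\|_{-1}^2\le C\Lambda^3\|\bar\varphi\|_3^2,$$
$$\|\bar G\|_1^2\le C\Lambda\|\bar v\|_1^2+C(1+y)\|\bar\varphi\|_3^2 .$$
Suppose $\nu\ge C_*\Lambda^3$ with $C_*$ large. Adding (12) to the first inequality in (14) gives
$$\frac d{dt}\|\bar u\|_X^2\le C(1+y+\nu^{-3}y^2)\|\bar u\|_X^2 .$$
As long as $y\le\nu^3$, Gronwall's lemma, (7) and the limit $h\to0$ give $y(t)\le Cy(s)$ for $0\le t-s\le1$. Take $s=0$ if $t\le1$, and otherwise average over $s\in[t-1,t]$. This gives $y\le C\Lambda^2$, which is less than $\nu^3$ for large $C_*$.

By continuity the bound holds for all time. The Galerkin limit is thus bounded in $Z$, and it is strong by (15).

**A continuation criterion.** We use the restarting argument of Lin and Liu [LL]. By (5), we can choose $R$ so that $\mathcal E\le\mathcal E(0)$ and $\mathcal D\le1$ imply $\|u\|_Z\le R$. Let $\tau=\tau(R)$ be as in (a). Suppose that (2) holds from time $s$, that $\|u(s)\|_Z\le R$, and that
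$$\int_s^t\mathcal D\le\tau\qquad\text{whenever $u$ is strong on }[s,t]. \tag{19}$$
Then $u$ is strong and bounded in $Z$ on $[s,\infty)$.

Indeed, by (a), $u$ is strong on $[s,s+2\tau]$ with a bound depending only on $R$. By (19), some $s'\in[s+\tau,s+2\tau]$ has $\mathcal D(s')\le1$, so $\|u(s')\|_Z\le R$. By (10), inequality (2) also holds from $s'$. We repeat the argument from $s'$, advancing by at least $\tau$ each time.

**(c)** Since $\mathcal D\in L^1(0,\infty)$, there is a time $s$ from which (2) holds, with $\mathcal D(s)\le1$ and $\int_s^\infty\mathcal D\le\tau$. The criterion applies with $T^*=s$.

**(d)** The Galilean change
$$(v,\varphi)\mapsto\big(v(x+t\langle v_0\rangle,t)-\langle v_0\rangle,\ \varphi(x+t\langle v_0\rangle,t)\big)$$
reduces the problem to $\langle v_0\rangle=0$. We also subtract the means of $\varphi_0$ and $\psi$. These changes preserve the hypotheses.

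The equation $E'(\psi)=0$ and (4) give $\psi\in H^3$ and then $\psi\in H^4$. So the admissible data form a bounded subset of $Z$. We can therefore fix one $R\ge\|u_0\|_Z$ in the criterion and, by Lemma 1, one bound $M$ for $\|u\|_X$, valid for all these data.

Decrease $\beta$ in Lemma 5 so that $E\ge E(\psi)$ on the closed $\beta$-ball about $\psi$. Then $e=\mathcal E-E(\psi)\ge0$ while $\varphi$ is in this ball. For small $\sigma$,
$$\sigma+Ce(0)^{\theta/3}<\beta\qquad\text{and}\qquad e(0)\le\tau .$$
By (17), $\varphi$ cannot leave the ball while $u$ is strong. Hence $\int_0^t\mathcal D=e(0)-e(t)\le\tau$ at such times, and the criterion applies with $s=0$.

**(e)** By (c), the argument of Section 5 applies on $[T^*,\infty)$. A global strong solution is also bounded in $Z$ on $[0,T^*]$, so for it the estimate holds for all $t\ge0$. $\square$
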